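\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.5in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}[1]{\mathrm{S}_{#1}}
\newcommand{\Alt}[1]{\mathrm{A}_{#1}}
\newcommand{\Dih}{\mathrm{D}_4}
\newcommand{\inv}[1]{(A^{\otimes n})^{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Galois closure data by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Biesel's theorem that, over any commutative ring, the $\Dih$-closure data of a monogenic quartic algebra are in bijection with the roots of its cubic resolvent.
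The proof consists of one division with remainder and one use of Cramer's rule.
The first step parameterizes the $G$-closure data of every monogenic algebra for every permutation group $G$, and removes the hypothesis on the ring and group that Biesel's parameterization requires.
We also derive his descriptions of $\Alt{n}$-closure data and of closure data for \'etale algebras from a single determinant identity.
\end{abstract}

\tableofcontents

\section{Introduction}

Bhargava and Satriano \cite{BS14} attached an $\Sym{n}$-closure to each rank-$n$ algebra $A$ over a ring $R$, and asked for an analogue with other permutation groups $G$.
Biesel supplied one in his thesis \cite{Bie13} and in \cite{Bie16}.
His closure depends on a \emph{$G$-closure datum}, a homomorphism $\inv{G}\to R$ compatible with characteristic polynomials, whose existence plays the part of the statement that the Galois group lies in $G$.

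One tests such a definition against the classical criteria.
A separable irreducible quartic $f(x)=x^4-s_1x^3+s_2x^2-s_3x+s_4$ over a field has Galois group inside a conjugate of $\Dih=\langle(13),(1234)\rangle$ exactly when its \emph{cubic resolvent}
\begin{equation}\label{resolvent}
 m(y)=y^3-s_2y^2+(s_1s_3-4s_4)y-(s_1^2s_4-4s_2s_4+s_3^2)
\end{equation}
has a root in that field.
The culminating theorem of \cite{Bie16}, and the main theorem here, says that for \emph{any} ring $R$ and \emph{any} monic quartic $f$, the $\Dih$-closure data of $R[x]/(f)$ correspond bijectively to the roots of $m$ in $R$.

Biesel's proof, the only one we know, has four stages.
He shows that closure algebras over reduced rings are faithful, using surjectivity of maps of spectra.
When $(R,G)$ has a faithfulness property of this kind (is \emph{benign}), he identifies closure data with homomorphisms on invariant polynomials.
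He computes the $\Dih$-invariant polynomials by successive divided differences.
Finally he passes from reduced rings to all rings, using a representing algebra, base change from the universal quartic, and the irreducibility of the generic resolvent.

Our observation is that faithfulness and reducedness are beside the point.
To reduce an invariant polynomial modulo $f$ in each variable, one may reduce it modulo the generic polynomial $\prod_i(T-x_i)$ and specialize afterwards.
The generic reduction is also an identity in $\Z[x_1,\dots,x_n]$, so every homomorphism on invariant polynomials respects it.
This gives the parameterization for all $R$ and $G$ at once (Lemma~\ref{parameterize}), and the first and last stages disappear.
The computation of the invariants becomes a $3\times3$ linear system (Lemma~\ref{basis}).

The paper is arranged as follows.
Section~\ref{sec-def} recalls the definitions.
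Sections~\ref{sec-etale} and~\ref{sec-alt} treat the other two results announced in the abstract of \cite{Bie16}, on \'etale algebras and on $\Alt{n}$.
In the \'etale case we keep Biesel's orbit count and shorten only what precedes it; for $\Alt{n}$ we dispense with the structure theorem for discriminant algebras from \cite{BG15}, on which his proof rests.
Section~\ref{sec-mono} contains the whole proof of the main theorem, Theorem~\ref{main}, and can be read directly after Definition~\ref{def-datum}.
No result of \cite{Bie16} is used in our proofs.

\begin{remark}
The statements of our three theorems are Biesel's, as is the plan of comparing closure data with invariant polynomials.
Working with the generic polynomial is familiar from the theory of splitting algebras \cite{EL}, and from the description of the $\Sym{n}$-closure of a monogenic ring in \cite[\S6]{BS14}.
The linear system in Lemma~\ref{basis} is Lagrange's classical device for expressing one function of the roots in terms of another.
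The factorizations and the divisibility by $x_k-x_l$ used there also occur in Biesel's computation.
\end{remark}

\section{Closure data and the Ferrand homomorphism}\label{sec-def}

Rings are commutative and unital.
Let $A$ be an $R$-algebra of rank $n$, that is, locally free of rank $n$ as a module.
For $a\in A$, let $a^{(i)}\in A^{\otimes n}$ have $a$ in the $i$th factor and $1$ elsewhere, and let $e_k(a)$ be the $k$th elementary symmetric polynomial in $a^{(1)},\dots,a^{(n)}$.
Write $\sum_k(-1)^ks_k(a)\lambda^{n-k}$ for the characteristic polynomial of multiplication by $a$.

If a group permutes a basis of a module, with finite orbits, then the orbit sums are a basis of the invariants.
This applies to $G\subseteq\Sym{n}$ acting on $A^{\otimes n}$ when $A$ is free.
By localizing, it also shows that forming $\inv{G}$ commutes with base change.

The \emph{Ferrand homomorphism} is the $R$-algebra homomorphism
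\[\Phi\colon\inv{\Sym{n}}\to R\]
whose base change to any $R$-algebra $R'$ sends $a^{\otimes n}$ to the norm $\Nm(a)$ for all $a\in R'\otimes_RA$; see \cite[3.1.2]{Fer98} or \cite[\S2]{BG15}.
Applying this to $\lambda-a$ over $R[\lambda]$ gives
\begin{equation}\label{ek}
 \Phi(e_k(a))=s_k(a).
\end{equation}

\begin{definition}[\cite{Bie16}]\label{def-datum}
For a subgroup $G\subseteq\Sym{n}$, a \emph{$G$-closure datum} for $A$ over $R$ is an $R$-algebra homomorphism $\phi\colon\inv{G}\to R$ extending $\Phi$.
Its \emph{closure algebra} is $A^{\otimes n}\otimes_{\inv{G}}R$.
\end{definition}

The next lemma is used only in Sections~\ref{sec-etale} and~\ref{sec-alt}.
It is the form, for alternating tensors, of the known fact that symmetric tensors act on $\bigwedge^nA$ through $\Phi$ (see \cite[Lemma 4.2]{BG15}).

\begin{lemma}\label{eigen}
Suppose $A$ has basis $\theta_1,\dots,\theta_n$, and put $\delta=\det(\theta_j^{(i)})_{i,j}\in A^{\otimes n}$.
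Then $s\delta=\Phi(s)\delta$ for every $s\in\inv{\Sym{n}}$.
\end{lemma}

\begin{proof}
For $a=\sum_j\lambda_j\theta_j$ with indeterminate coefficients, we have
\[a^{\otimes n}\delta=\det\bigl((a\theta_j)^{(i)}\bigr)_{i,j}=\Nm(a)\,\delta.\]
The coefficients of $a^{\otimes n}$, as a polynomial in the $\lambda_j$, are the orbit sums that form a basis of $\inv{\Sym{n}}$.
Their images under $\Phi$ are the coefficients of $\Nm(a)$, so the claim follows on comparing coefficients.
\end{proof}

\section{The \'etale case}\label{sec-etale}

Let $R$ be connected, and fix a homomorphism to a separably closed field $K$.
We use Grothendieck's Galois theory \cite{Len08}: the functor $\Hom_R(-,K)$ is an anti-equivalence from finite \'etale $R$-algebras to finite sets with a continuous action of the fundamental group $\pi_R$.
It turns products into disjoint unions, tensor products into fiber products, and invariants under a finite group into orbit sets.

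\begin{theorem}[{\cite[Theorem 4.5]{Bie16}}]
Let $A$ be \'etale of rank $n$ with $\pi_R$-set $X$, let $G$ be the image of $\pi_R$ in the permutations of $X$, and let $H\subseteq\Sym{n}$ be a subgroup.
The $H$-closure data for $A$ correspond bijectively to the classes $fH$ of bijections $f\colon\{1,\dots,n\}\to X$ with $f^{-1}Gf\subseteq H$.
Each has closure algebra isomorphic to $B^{|H|/|G|}$, where $B$ is the algebra with $\pi_R$-set $G$.
\end{theorem}

\begin{proof}
The $R$-algebra homomorphisms $\phi\colon\inv{H}\to R$ correspond to the $G$-stable orbits $fH\in X^n/H$.
For a bijection $f\in X^n$, consider the associated map $K\otimes_RA^{\otimes n}\to K$.
If $\delta$ is formed from the primitive idempotents of $K\otimes_RA=K^X$, this map sends $\delta$ to $\pm1$, so by Lemma~\ref{eigen} it agrees with $\Phi$ on symmetric tensors.
Thus $\Phi$ corresponds to the $\Sym{n}$-orbit of bijections, and $\phi$ extends $\Phi$ exactly when its $f$ is a bijection.
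Stability of $fH$ then says $f^{-1}Gf\subseteq H$.
The closure algebra corresponds to the fiber of $X^n\to X^n/H$ over $fH$.
This is a set of $|H|$ bijections on which $G$ acts freely, hence a union of $|H|/|G|$ copies of $G$.
\end{proof}

\section{Closure data for $\Alt{n}$}\label{sec-alt}

Following \cite{Bie16}, call $2\in R$ \emph{primoid} if $4\mid uv$ implies $2\mid u$ or $2\mid v$.
This holds in particular if $2$ is a unit.

\begin{theorem}[{\cite[Theorem 6.5]{Bie16}}]
Suppose $2$ is a primoid non-zerodivisor in $R$, and $A$ has basis $\theta_1,\dots,\theta_n$ with $n\geq2$.
Then $\phi\mapsto\phi(\delta)$ is a bijection from the $\Alt{n}$-closure data for $A$ to the square roots in $R$ of $D=\det(\Tr(\theta_j\theta_k))_{j,k}$.
\end{theorem}

\begin{proof}
Put $\Sigma=\inv{\Sym{n}}$.
Let $\gamma$ and $\gamma'$ be the sums of $\theta_{\sigma(1)}\otimes\dots\otimes\theta_{\sigma(n)}$ over even and odd $\sigma$.
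Then $t=\gamma+\gamma'$ and $\gamma\gamma'$ lie in $\Sigma$, and $\delta=2\gamma-t$.
A basis tensor with a repeated factor has the same orbit under $\Alt{n}$ as under $\Sym{n}$, so $\inv{\Alt{n}}=\Sigma\oplus R\gamma$.
Multiplying $(\theta_j^{(i)})$ on the left by its transpose gives $\delta^2=\det(e_1(\theta_j\theta_k))$, whence $\Phi(\delta^2)=D$.
So for a closure datum $\phi$, the element $d=\phi(\delta)$ is a square root of $D$.
It determines $\phi$, since $2\phi(\gamma)=\Phi(t)+d$.

Conversely, let $d^2=D$.
Then
\[(\Phi(t)+d)(\Phi(t)-d)=\Phi(t^2-\delta^2)=4\Phi(\gamma\gamma'),\]
so $2$ divides one factor on the left, and hence both.
Extend $\Phi$ linearly by $\phi(\gamma)=(\Phi(t)+d)/2$, so that $\phi(\delta)=d$.
We have $\phi(\delta^2)=\phi(\delta)^2$, and $\phi(s\delta)=\phi(s)\phi(\delta)$ for $s\in\Sigma$ by Lemma~\ref{eigen}.
Thus $\phi$ is multiplicative on $\Sigma+R\delta$.
For any $u,v\in\inv{\Alt{n}}$, this submodule contains $2u$ and $2v$, so $4\phi(uv)=4\phi(u)\phi(v)$, and we may cancel the $4$.
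\end{proof}

\section{The monogenic case}\label{sec-mono}

Let $R$ be any ring, and let
\[A=R[x]/(f),\qquad f=x^n-s_1x^{n-1}+\dots+(-1)^ns_n.\]
The class $a$ of $x$ has characteristic polynomial $f$, so $\Phi(e_k(a))=s_k$ by \eqref{ek}.
Put
\[P=\Z[x_1,\dots,x_n],\qquad S=P^{\Sym{n}}=\Z[e_1,\dots,e_n],\]
where the elementary symmetric polynomials $e_k$ are algebraically independent.
Make $R$ an $S$-algebra by the homomorphism $c\mapsto\bar c$ with $\bar e_k=s_k$.
Let $\iota\colon P\to A^{\otimes n}$ be the $\Sym{n}$-equivariant ring homomorphism with $\iota(x_i)=a^{(i)}$.

\subsection{Closure data for an arbitrary group}

\begin{lemma}\label{parameterize}
For every subgroup $G\subseteq\Sym{n}$, the map $\phi\mapsto\phi\circ\iota$ is a bijection from the $G$-closure data for $A$ over $R$ to the $S$-algebra homomorphisms $P^G\to R$.
\end{lemma}

\begin{proof}
The monomials in $P$ with all exponents less than $n$ map to an $R$-basis of $A^{\otimes n}$.
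So if $b_1,\dots,b_N\in P^G$ are their $G$-orbit sums, the $\iota(b_j)$ form an $R$-basis of $\inv{G}$.
A closure datum $\phi$ is therefore determined by $\phi\circ\iota$, and $\phi\circ\iota$ is an $S$-algebra homomorphism because it sends $e_k$ to $s_k$.

To prove surjectivity, put $F(T)=\prod_i(T-x_i)\in S[T]$.
Since $F$ is monic, division with remainder shows that
\[U=S[T_1,\dots,T_n]/(F(T_1),\dots,F(T_n))\]
is free over $S$ on the monomials in the $T_i$ with all exponents less than $n$.
Let $G$ permute the $T_i$.
For any $p\in P^G$, the element $p(T_1,\dots,T_n)$ of $U$ is invariant, so
\[p(T_1,\dots,T_n)=\sum_jc_j\,b_j(T_1,\dots,T_n)\quad\text{in }U,\]
for some $c_j\in S$.
Now $F(x_i)=0$ and $f(a^{(i)})=0$, so there are two ring homomorphisms out of $U$: one to $P$, given by $c\mapsto c$ and $T_i\mapsto x_i$, and one to $A^{\otimes n}$, given by $c\mapsto\bar c$ and $T_i\mapsto a^{(i)}$.
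They yield
\begin{equation}\label{twice}
 p=\sum_jc_jb_j\qquad\text{and}\qquad\iota(p)=\sum_j\bar c_j\,\iota(b_j).
\end{equation}

Given an $S$-algebra homomorphism $\psi\colon P^G\to R$, define an $R$-linear map $\phi\colon\inv{G}\to R$ by $\phi(\iota(b_j))=\psi(b_j)$.
By \eqref{twice},
\[\phi(\iota(p))=\sum_j\bar c_j\,\psi(b_j)=\psi(p)\qquad\text{for all }p\in P^G.\]
Hence $\phi$ is a ring homomorphism on the subring $\iota(P^G)$.
That subring spans $\inv{G}$ over $R$, so $\phi$ is an $R$-algebra homomorphism.
Finally, $\phi$ and $\Phi$ both send $\iota(e_k)$ to $s_k$, so they agree on $\iota(S)$, which spans $\inv{\Sym{n}}$ by the first paragraph applied to $\Sym{n}$.
\end{proof}

\begin{remark}
Orbit sums give $R[x_1,\dots,x_n]^G=R\otimes_\Z P^G$, so Lemma~\ref{parameterize} is \cite[Lemma 7.13]{Bie16} without the assumption that $(R,G)$ is benign.
That argument reads off the values of $\phi$ inside the closure algebra, into which $R$ need not inject \cite[Example 7.11]{Bie16}.
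The identities \eqref{twice} do not involve the closure algebra.
\end{remark}

\subsection{Closure data for $\Dih$}

\begin{theorem}[{\cite[Theorem 7.14]{Bie16}}]\label{main}
Let $R$ be any ring, let $f\in R[x]$ be a monic quartic, and let $a$ be the class of $x$ in $A=R[x]/(f)$.
Then
\[\phi\longmapsto\phi\bigl(a^{(1)}a^{(3)}+a^{(2)}a^{(4)}\bigr)\]
is a bijection from the $\Dih$-closure data for $A$ over $R$ to the roots in $R$ of the cubic resolvent \eqref{resolvent}.
\end{theorem}

It remains to describe $P^{\Dih}$ for $n=4$.
The group $\Sym{4}$ permutes
\[\Lambda_1=x_1x_3+x_2x_4,\qquad\Lambda_2=x_1x_2+x_3x_4,\qquad\Lambda_3=x_1x_4+x_2x_3\]
transitively.
The stabilizer of $\Lambda_1$ is $\Dih$, and each transposition interchanges two of the $\Lambda_i$.

\begin{lemma}\label{basis}
The elements $1,\Lambda_1,\Lambda_1^2$ form an $S$-basis of $P^{\Dih}$.
\end{lemma}

\begin{proof}
Given $p\in P^{\Dih}$, put $p_i=\sigma p$ for any $\sigma\in\Sym{4}$ with $\sigma\Lambda_1=\Lambda_i$.
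Consider the linear system
\[c_0+c_1\Lambda_i+c_2\Lambda_i^2=p_i\qquad(i=1,2,3),\]
whose equations are permuted by $\Sym{4}$.
Its solutions in $S$ are exactly the expressions of $p$ in terms of $1,\Lambda_1,\Lambda_1^2$.
Its determinant is, up to sign, the product of
\begin{align*}
 \Lambda_1-\Lambda_2&=(x_1-x_4)(x_3-x_2),\\
 \Lambda_1-\Lambda_3&=(x_1-x_2)(x_3-x_4),\\
 \Lambda_2-\Lambda_3&=(x_1-x_3)(x_2-x_4),
\end{align*}
namely $\pm\prod_{k<l}(x_k-x_l)$.
So it has a unique solution in the fraction field of $P$, and by uniqueness the $c_j$ are symmetric.
The transposition $(k\,l)$ interchanges two of the equations, which are therefore congruent modulo $x_k-x_l$.
Thus each numerator in Cramer's rule is divisible by all six of the non-associate primes $x_k-x_l$ of $P$, and so by the determinant.
Hence the $c_j$ lie in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{basis}, sending $y$ to $\Lambda_1$ identifies $S[y]/(M)$ with $P^{\Dih}$, where
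\[M(y)=\prod_{i=1}^3(y-\Lambda_i)=y^3-e_2y^2+(e_1e_3-4e_4)y-(e_1^2e_4-4e_2e_4+e_3^2).\]
The image of $M$ in $R[y]$ is $m$, so evaluation at $\Lambda_1$ identifies the $S$-algebra homomorphisms $P^{\Dih}\to R$ with the roots of $m$ in $R$.
By Lemma~\ref{parameterize}, these homomorphisms correspond bijectively to the $\Dih$-closure data.
\end{proof}

\end{document}
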